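\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weak--strong uniqueness for Vlasov--Maxwell--Boltzmann]{Weak--strong uniqueness for the \\ Vlasov--Maxwell--Boltzmann system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The multispecies Vlasov--Maxwell--Boltzmann system is analyzed on the torus and in the whole space, with or without angular cutoff. For large data, global solutions are known only in a very weak sense that involves Young measures or defect measures. It is proved that every measure-valued renormalized solution of finite mass and energy coincides with a strong solution with the same data on the life span of the latter, and a stability estimate is given. The strong solution has Gaussian decay in velocity, but it may vanish and needs no spatial derivatives. The proof completes the strong solution to a Maxwellian by a fictitious solvent and uses an energy-weighted $\chi^2$ distance for the completed mixture. Global existence is shown in the same solution class.
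\end{abstract}

\maketitle

\section{Introduction}

The particles of a dilute plasma interact by binary collisions and through the electromagnetic field that they generate. The Vlasov--Maxwell--Boltzmann system combines both mechanisms. Its Cauchy theory has developed along two separate lines. Smooth solutions are available near equilibrium, while for large data, global solutions have been constructed only in a sense weaker than the renormalized one. Whether the two theories describe the same evolution has, to our knowledge, remained open, even for smooth data close to a Maxwellian. In this paper, we show that they do, for solutions of finite mass and energy. The result holds for any number of species with arbitrary masses and charges, for hard spheres, and for all inverse power potentials that decay faster than the Coulomb potential.

\subsection{The model setting}

The distribution functions $f_i(t,x,v)\ge0$ of $n$ species with masses $m_i$ and charges $e_i$ and the fields $E(t,x)$, $B(t,x)$ solve
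\begin{align}
  & \pa_t f_i+v\cdot\na_x f_i+F_i\cdot\na_v f_i=\sum_{j=1}^nQ_{ij}(f_j,f_i),\quad F_i=\frac{e_i}{m_i}(E+v\times B), \label{1.f}\\
  & \pa_tE-\curl B=-J,\quad \pa_tB+\curl E=0,\quad J=\sum_{i=1}^ne_i\int_{\R^3}vf_idv \label{1.max}
\end{align}
for $t\in(0,T)$, $x\in\Omega$, $v\in\R^3$, with the initial conditions
\begin{equation}\label{1.ic}
  f_i(0)=f_i^0,\quad E(0)=E^0,\quad B(0)=B^0.
\end{equation}
The Gauss laws are constraints on the data and play no role in what follows. The collision operators are
$$
  Q_{ij}(\phi,\psi)(v)=\int_{\R^3}\int_{S^2}K_{ij}(\phi_*'\psi'-\phi_*\psi)d\sigma dv_*,\quad K_{ij}=|z|^\gamma b_{ij}(\theta),
$$
where $z=v-v_*$, $\theta\in[0,\pi]$ is the angle between $z$ and $\sigma$, and stars and primes indicate evaluation at $v_*$ and at
$$
  v'=v+\alpha(|z|\sigma-z),\quad v_*'=v_*-(1-\alpha)(|z|\sigma-z),\quad \alpha=\frac{m_j}{m_i+m_j}.
$$
We suppose that $\theta^{2s}b_{ij}$ is integrable on $S^2$ for some $s\in[0,1)$. The case $s=0$ is Grad's angular cutoff.

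Global classical solutions near Maxwellians were obtained for hard spheres by Guo \cite{Guo03} on the torus and by Strain \cite{Str06} in the whole space; see \cite{DLYZ17} for soft potentials. For large data, DiPerna and Lions constructed renormalized solutions to the Boltzmann equation \cite{DiLi89a} and weak solutions to the Vlasov--Maxwell system \cite{DiLi89b}. The two constructions do not combine, since the fields are only square integrable and strong compactness is lost. In the cutoff case, Lions \cite{Lio94b} therefore introduced measure-valued renormalized solutions, whose equation contains a Young measure. Without cutoff, Ars\'enio and Saint-Raymond \cite{ArSa13} obtained renormalized solutions with a defect measure in the sense of \cite{AlVi02}. Little is known about these objects beyond their existence. It is pointed out in the preface of \cite{ArSa19} that the qualitative properties of Lions's solutions have not been studied.

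Without fields, Lions \cite{Lio94a} proved weak--strong uniqueness for the cutoff Boltzmann equation by an $L^1$ estimate; for the Landau equation, we refer to \cite{Tab25,Wan26}. The $L^1$ method does not extend to \eqref{1.f}--\eqref{1.max}. Indeed, the current is merely integrable, so the $L^1$ distance of two distribution functions controls only the {\em square} of the $L^2$ distance of the fields, and Gronwall's lemma does not apply. The relative Boltzmann entropy has the right homogeneity. However, it requires a lower bound for the strong solution, and its time derivative is quadratic in the local mass of the weak solution, which is not square integrable.

\subsection{Energy structure and renormalization}

We regard the species index as a part of the velocity variable. Thus, $\int dv$ includes the sum over $i$ and $\int dv_*$ the sum over $j$, the mass and charge belonging to $v$ are $m$ and $e$, and the right-hand side of \eqref{1.f} is written as $Q(f,f)$. We set
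$$
  w=1+\frac m2|v|^2,\quad \En=\int_\Omega\int wfdvdx+\frac12\int_\Omega(|E|^2+|B|^2)dx,
$$
and $L^1_w=L^1(w\,dvdx)$. The sum $\En$ of mass and energy is formally conserved.

Let $A(z)=|z|^\gamma(1+|z|)^{2s}$. We call a kernel $k=k_{ij}(|z|,\theta)\ge0$ {\em integrable} if $k_{ij}=k_{ji}$ and $\int_{S^2}kd\sigma\le CA(z)$. The associated operators are
$$
  Q_k(\phi,\psi)=Q_k^+(\phi,\psi)-\psi L_k\phi,\quad Q_k^*(\phi,\psi)=\iint k\phi_*(\psi'-\psi)d\sigma dv_*,
$$
with $Q_k^+(\phi,\psi)=\iint k\phi_*'\psi'd\sigma dv_*$ and $L_k\phi=\iint k\phi_*d\sigma dv_*$. The measure $k\,d\sigma dv_*dv$ is invariant under the exchange of the two particles and under the exchange of pre- and post-collisional velocities. Since $w+w_*=w'+w_*'$, it follows that
\begin{equation}\label{1.sym}
  \int Q_k(\phi,\psi)\varphi dv=\int\psi Q_k^*(\phi,\varphi)dv,\quad \int w\big(Q_k(\phi,\psi)+Q_k(\psi,\phi)\big)dv=0.
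\end{equation}
For a concave function $\beta$ with derivative $\dot\beta$, we have the identity \cite{AlVi02}
\begin{align}\label{1.AV}
  \dot\beta(f)Q_k(f,f)&=\big(f\dot\beta(f)-\beta(f)\big)Q_k(f,1)+Q_k(f,\beta(f))\\
  &\phantom{xx}+\iint kf_*'\big(\beta(f)+\dot\beta(f)(f'-f)-\beta(f')\big)d\sigma dv_*,\nonumber
\end{align}
whose last term is nonnegative.

We split $K=K_\eps+G_\eps$ for $0<\eps\le1$, where the grazing part is
$$
  G_\eps=K\chi\big(\theta(1+|z|)/\eps\big)\ \mbox{ if }s>0,\quad G_\eps=0\ \mbox{ if }s=0,\quad \chi(y)=\min\{1,(2-2y)_+\}.
$$
The kernel $K_\eps$ is integrable, and we denote its operators by $Q_\eps^+$ and $L_\eps$. The operators $R_\eps$ and $R_\eps^*$ of $G_\eps$ are the limits of $Q_k$ and $Q_k^*$ for $k=G_\eps-G_\delta$ as $\delta\to0$; see Lemma \ref{lem.graz}. For regular arguments, $Q$ is the sum of the operator with kernel $K_\eps$ and $R_\eps$.

Let $(\nu_{t,x,v})$ be a measurable family of probability measures on $[0,\infty)$. We denote by $\la\cdot\ra$ the integral with respect to $\nu_{t,x,v}(d\lambda)$ and set $f=\la\lambda\ra$. For a function $\Psi(\lambda,t,x,v)$, let
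$$
  \Co_\eps[\Psi]=\la\pa_\lambda\Psi\ra Q_\eps^+(f,f)-\la\lambda\pa_\lambda\Psi\ra L_\eps f+\la\lambda\pa_\lambda\Psi-\Psi\ra R_\eps(f,1)+\la R_\eps^*(f,\Psi)\ra.
$$
Here, $R_\eps^*$ acts on $\Psi$ with $\lambda$ fixed, and so does $D=\pa_t+v\cdot\na_x+F\cdot\na_v$ below. We call $(\nu,E,B)$ a {\em measure-valued solution} to \eqref{1.f}--\eqref{1.ic} if
\begin{itemize}
\item[(i)] $f\in L^\infty(0,T;L^1_w)$, $E,B\in L^\infty(0,T;L^2(\Omega))$, and $\En(t)\le\En(0)$ for a.e.\ $t$, where $\En(0)$ is computed from the data;
\item[(ii)] equations \eqref{1.max} and their initial conditions hold in the sense of distributions;
\item[(iii)] for all $0<\eps\le1$, $\mu>0$, and $0\le\varphi\in C_c^\infty([0,T)\times\Omega\times\R^3)$, the function $\Psi=\varphi\beta_\mu(\lambda)$ with $\beta_\mu(\lambda)=\lambda/(\lambda+\mu)$ satisfies
\begin{equation}\label{1.ren}
  \int_\Omega\int\Psi(f^0,0,x,v)dvdx+\int_0^T\int_\Omega\int\big(\la D\Psi\ra+\Co_\eps[\Psi]\big)dvdxdt\le0.
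\end{equation}
\end{itemize}
The gain term in \eqref{1.ren} is nonnegative, and all other terms are integrable. For $s=0$, condition (iii) reads as
$$
  D\la\beta_\mu\ra\ge\la\dot\beta_\mu\ra Q^+(f,f)-\la\lambda\dot\beta_\mu\ra Lf,
$$
which is Lions's formulation relaxed to an inequality. For $s>0$, a renormalized solution with defect measure satisfies (iii) with $\nu=\delta_f$, as is seen by dropping the last term in \eqref{1.AV} for the kernel $G_\eps$. We require neither an entropy inequality nor local conservation laws.

\subsection{Main results}

Our hypotheses are:
\begin{itemize}
\item[(H1)] Domain and parameters: $\Omega=\T^3$ or $\Omega=\R^3$, $T>0$, $m_i>0$, $e_i\in\R$.
\item[(H2)] Kernels: $b_{ij}=b_{ji}\ge0$ and $\int_{S^2}\theta^{2s}b_{ij}d\sigma<\infty$, where $0\le s<1$ and $-3<\gamma<2-2s$.
\item[(H3)] Initial data: $0\le f^0\in L^1_w$ and $E^0,B^0\in L^2(\Omega)$.
\end{itemize}
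Hard spheres correspond to $\gamma=1$, $s=0$. The potential $|x|^{1-p}$ with $p>2$ gives $\gamma=(p-5)/(p-1)$, and any $s$ slightly larger than $1/(p-1)$ is admissible. We use Hypothesis (H2) frequently in the form
\begin{equation}\label{1.A}
  \int A(v-v_*)e^{-cw_*}dv_*\le C(c)w^\kappa\ \mbox{ for }c>0,\quad \kappa:=\tfrac12\max\{1,\gamma+2s\}<1.
\end{equation}

We first show that the solution class is not empty.

\begin{theorem}[Global existence]\label{thm.ex}
Let (H1)--(H3) hold and let $f^0(|\log f^0|+|x|)$ be integrable (the weight $|x|$ is omitted on $\T^3$). Then there exists a measure-valued solution to \eqref{1.f}--\eqref{1.ic}.
\end{theorem}

This is an adaptation of \cite{Lio94b,ArSa13}. We include a proof, since we need the statement for unequal masses and for both domains.

A {\em strong solution} is a distributional solution $(\bar f,\bar E,\bar B)$ to \eqref{1.f}--\eqref{1.max} such that $0\le\bar f\in C^0([0,T];L^1_w)$, the fields belong to $C^0([0,T];L^2(\Omega))\cap L^\infty((0,T)\times\Omega)$, and for some $C_0,a_0>0$,
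\begin{equation}\label{1.strong}
  |\na_v^l\bar f|\le C_0e^{-2a_0w}\quad\mbox{for }l=0,1,\mbox{ and also for }l=2\mbox{ if }s>0.
\end{equation}
No spatial derivatives and no lower bounds are needed. We associate to $\bar f$ the functions
\begin{equation}\label{1.M}
  M=2C_0e^{-a(t)w},\quad a(t)=a_0\Big(1-\frac t{2T}\Big),\quad u=M-\bar f\ge\frac M2,\quad \Gamma=\frac{(\lambda-\bar f)^2}{\lambda+u},
\end{equation}
and define the relative energy
$$
  H(t)=\int_\Omega\int w\la\Gamma\ra dvdx+\frac12\int_\Omega\big(|E-\bar E|^2+|B-\bar B|^2\big)dx.
$$
The value $H(0)$ is computed from the data, with $\nu=\delta_{f^0}$. The following theorem is the main result of the paper.

\begin{theorem}[Weak--strong uniqueness]\label{thm.wsu}
Let (H1)--(H3) hold. Let $(\nu,E,B)$ be a measure-valued solution to \eqref{1.f}--\eqref{1.ic} and $(\bar f,\bar E,\bar B)$ be a strong solution with possibly different data. Then
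\begin{equation}\label{1.stab}
  H(t)\le e^{Ct}H(0)\quad\mbox{for a.e. }t\in(0,T),
\end{equation}
where $C$ depends only on $T$, $C_0$, $a_0$, $\|\bar E\|_{L^\infty}$, and the quantities in (H1)--(H2). In particular, if the data coincide, then $\nu=\delta_{\bar f}$, $E=\bar E$, and $B=\bar B$ almost everywhere.
\end{theorem}

The idea of the proof is to view $u$ as a fictitious solvent that fills the strong solution up to the capacity $M$. Then $\Gamma=(\lambda+u-M)^2/(\lambda+u)$ is the $\chi^2$ distance between the mixture $\lambda+u$ and $M$. It has three useful properties. First, it is quadratic near $\lambda=\bar f$, like the field energy. Second, $\lambda-\Gamma$ is concave, increasing, and bounded by $2M$. Hence, $H$ is the total energy minus a quantity to which \eqref{1.ren} applies, up to field terms that are linear in $(E,B)$. Third, $\Gamma$ is convex and homogeneous of degree one in the pair $(\lambda+u,M)$. If the operator $Q(f,\cdot)$ acts on both entries, it therefore produces a nonnegative dissipation, which vanishes when the two entries are proportional. This allows us to control the angular singularity. With $r=1-M/(\lambda+u)$, we arrive at
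$$
  \frac{dH}{dt}\le CH+\int_\Omega\int\Big(Cw^{1+\kappa}-\frac{a_0}{2T}w^2\Big)M\la r^2\ra dvdx,
$$
and the last term is bounded by $CH$, because $\kappa<1$ and $M r^2\le2\Gamma$.

Several ingredients have precedents. Carrying the solvent along as an additional unknown in a relative entropy computation is a technique for volume-filling cross-diffusion systems \cite{JuMa24}. Relative entropies were modified at large densities in \cite{Fis17} to treat renormalized solutions, and the convexity argument for Markov operators is that of \cite{MMP05}. The energy is used to control the tails of a difference of solutions in \cite{MiWe99}, Maxwellian weights with increasing temperature appear in \cite{Uka84}, and weak--strong uniqueness for measure-valued solutions of fluid equations is proved in \cite{BDS11}.

We prove Theorem \ref{thm.ex} in Section \ref{sec.ex} and Theorem \ref{thm.wsu} in Section \ref{sec.wsu}. The latter uses only Lemma \ref{lem.graz} from Section \ref{sec.ex}. Consequences and limitations are discussed in Section \ref{sec.rem}.

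\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

\subsection{Estimates for grazing collisions}

We write $\|\psi\|_v$ for the $W^{2,\infty}$ norm of $\psi$ on the unit ball centered at $v$, and $A*\phi=\int A(v-v_*)\phi_*dv_*$. The next lemma is a variant of the cancellation lemma of \cite{ADVW00}.

\begin{lemma}\label{lem.graz}
Let $0<\delta<\eps\le1$ and $k=G_\eps-G_\delta$, and let $M$ be of the form \eqref{1.M}. Then, with $C$ independent of $\delta$, $\eps$, and $t$,
\begin{align}
  |Q_k(\phi,\psi)|+|Q_k^*(\phi,\psi)|&\le C\eps^{2-2s}\|\psi\|_v\,A*|\phi|,\label{2.g1}\\
  |Q_k(\phi,M)|&\le CM\,A*(|\phi|M^{-1/2}).\label{2.g2}
\end{align}
In particular, the limits $R_\eps$ and $R_\eps^*$ exist and satisfy \eqref{2.g1}.
\end{lemma}

\begin{proof}
Set $\ell=|z|$, $z'=\ell\sigma$, and $\zeta=z'-z$. The only property of $k$ that we use is
\begin{equation}\label{2.k}
  k+|\ell\pa_\ell k|\le C\ell^\gamma b(\theta)1_{\{\theta(1+\ell)\le\eps\}}=:\bar k(\ell,\theta).
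\end{equation}
Hypothesis (H2) gives
\begin{equation}\label{2.int}
  \int_{S^2}\theta^2(1+\ell)^2\bar k\,d\sigma\le C\eps^{2-2s}A(z).
\end{equation}
On the support of $k$, we have $|\zeta|\le\theta\ell\le1$. If $\zeta$ is distributed on a circle with mean of size $O(\theta^2\ell)$, Taylor's formula yields
\begin{equation}\label{2.tay}
  |\avg\psi(v+\alpha\zeta)-\psi(v)|\le C\theta^2(1+\ell)^2\|\psi\|_v.
\end{equation}
For fixed $z$ and $\theta$, the mean of $\zeta$ equals $(\cos\theta-1)z$. This proves \eqref{2.g1} for $Q_k^*$.

To treat $Q_k$, we fix $v$ and $\theta<\pi$ and introduce $y=v-v_*'=\alpha z+(1-\alpha)z'$. Then $|y|=c\ell$, where
$$
  c=\big(1-2\alpha(1-\alpha)(1-\cos\theta)\big)^{1/2}\ge\cos(\theta/2).
$$
Integrating over $z$ and the azimuth of $\sigma$ amounts to integrating over $\ell$ with the measure $4\pi\ell^2d\ell$ and over all rotations of the pair $(z,z')$. Hence, $dz$ is replaced by $c^{-3}dy$, and for given $y$, the vector $\zeta$ is uniformly distributed on a circle with axis $\R y$. This shows, for every integrable kernel, that
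\begin{equation}\label{2.gain}
  Q_k^+(\phi,\psi)(v)=\int\phi(v-y)\int_0^\pi c^{-3}k(|y|/c,\theta)\avg\psi(v+\alpha\zeta)\,2\pi\sin\theta d\theta dy.
\end{equation}
Since $\zeta\cdot y=(1-2\alpha)(1-\cos\theta)\ell^2$, the mean of $\zeta$ is $O(\theta^2\ell)$, and \eqref{2.tay} applies. Moreover, $0\le1-c\le C\theta^2$ and \eqref{2.k} imply that
$$
  \big|c^{-3}k(|y|/c,\theta)-k(|y|,\theta)\big|\le C\theta^2\bar k(|y|,\theta).
$$
We subtract $\psi L_k\phi$ from \eqref{2.gain} and use \eqref{2.int} to obtain \eqref{2.g1}.

Finally, $M'M_*'=MM_*$ means that
$$
  M(v+\alpha\zeta)=M(v)\frac{M(v_*'+(1-\alpha)\zeta)}{M(v_*')},\quad v_*'=v-y.
$$
We apply \eqref{2.tay} to the numerator at the point $v_*'$. As $\|M\|_{v_*'}\le CM(v_*')^{1/2}$, the previous argument gives \eqref{2.g2}.
\end{proof}

The proof also shows that $R_\eps(\phi,1)$ and $R_\eps^*(\phi,\psi)$ are of the form $\int\Lambda(v,v_*)\phi_*dv_*$, with $|\Lambda|\le CA(v-v_*)$ and $|\Lambda|\le C\|\psi\|_vA(v-v_*)$, respectively.

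\subsection{Solution of an approximate system}

For $N\ge1$, let $\eta_N$ be an even mollifier in $x$ of width $1/N$ and set
$$
  K^N=\ell^\gamma\chi(\ell/N)\chi(1/(N\ell))\min\{b,N\}1_{\{\theta\le\pi-1/N\}}.
$$
These kernels are bounded, vanish for $\ell\ge N$, and increase to $K$. We split them in the same way as $K$. Their grazing parts satisfy \eqref{2.k} uniformly in $N$. With a delay $\tau>0$, we consider
\begin{align}\label{2.approx}
  & \pa_tf+v\cdot\na_xf+F^N\cdot\na_vf=\vartheta Q_{K^N}(f,f),\quad \vartheta=\Big(1+\frac1N\int fdv\Big)^{-1},\\
  & F^N(t)=\frac em\big(\eta_N*E+v\times(\eta_N*B)\big)\big((t-\tau)_+\big),\nonumber
\end{align}
coupled to \eqref{1.max} with the current $\eta_N*J$. The data are $\min\{f^0,N\}$, $E^0$, and $B^0$.

\begin{lemma}\label{lem.approx}
For every $N$, there is $0<\tau\le1/N$ such that this system has a solution $(f^N,E^N,B^N)$ with bounded $f^N\ge0$, whose energy $\En^N$ satisfies
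$$
  \En^N(t)\le\En(0)+\frac1N,\quad \int_\Omega\int f^N(|\log f^N|+|x|)dvdx\le C\quad\mbox{for }0\le t\le T,
$$
where $C$ does not depend on $N$.
\end{lemma}

\begin{proof}
We proceed by induction over time intervals of length $\tau$. On each of them, $F^N$ is known and smooth in $(x,v)$. Its characteristics are global, preserve the Lebesgue measure, and change $|v|$ by a bounded amount. The map $f\mapsto\vartheta Q_{K^N}(f,f)$ is globally Lipschitz continuous on nonnegative functions in $L^1$, and $\vartheta L_{K^N}f\le C_N$. After adding $C_Nf$ to both sides of \eqref{2.approx}, the Picard iterates along the characteristics are nonnegative and converge in $L^1$. The norms of $\vartheta Q_{K^N}^+(f,f)$ in $L^1((w+|x|)dvdx)$ and in $L^\infty$ are at most $C_N$ times those of $f$. This follows from $|v'-v|\le2N$ and from \eqref{2.gain}, respectively. Thus, these norms stay finite. The fields are then obtained from the linear Maxwell equations.

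By \eqref{1.sym} and $\|\pa_t\eta_N*E\|_{L^\infty}\le C_N(1+\En^N)$,
$$
  \frac{d\En^N}{dt}=\int_\Omega J\cdot\big(\eta_N*E((t-\tau)_+)-\eta_N*E(t)\big)dx\le C_N\tau\Big(1+\sup_{[0,t]}\En^N\Big)^2.
$$
The energy bound follows for small $\tau$, and it implies the bound for the $|x|$ moment. Next, we multiply \eqref{2.approx} by $\log(1+f/\delta)$. Writing
$$
  Q_{K^N}(f,f)=Q_{K^N}(f+\delta,f+\delta)-\delta Q_{K^N}(f,1)-\delta Q_{K^N}(1,f),
$$
the first term has a nonpositive contribution by the usual symmetrization, and the others contribute $O(\delta|\log\delta|)$. The limit $\delta\to0$ and mass conservation show that $\iint f\log f$ does not increase. We conclude with $f(\log f)_-\le(w+|x|)f+Ce^{-(w+|x|)/2}$.
\end{proof}

\subsection{Compactness}

By Lemma \ref{lem.approx}, a subsequence of $(f^N)$ generates a Young measure $\nu$ and converges weakly in $L^1$ to $f=\la\lambda\ra$, while $(E^N,B^N)\rightharpoonup(E,B)$ weakly* in $L^\infty(0,T;L^2(\Omega))$ and $\vartheta^N\to1$ a.e.

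\begin{lemma}\label{lem.avg}
Let $\Phi\in C^0([0,\infty])$ or $\Phi(\lambda)=\lambda$, and let $\psi\in C_c^\infty(\R^3)$. Then $\int\Phi(f^N)\psi dv\to\int\la\Phi\ra\psi dv$ strongly in $L^1_{\rm loc}([0,T]\times\Omega)$.
\end{lemma}

\begin{proof}
We use velocity averaging in the following form. If $(\phi^N)$ is bounded in $L^\infty$ and $(\pa_t+v\cdot\na_x)\phi^N$ is bounded in $L^1_{\rm loc}(dtdx;H^{-4}_{\rm loc}(dv))$, then the averages $\int\phi^N\psi dv$ are relatively compact in $L^1_{\rm loc}$. This follows from \cite{PeSo98}, since the localized right-hand side equals $(1-\Delta_{t,x})^{1/2}(1-\Delta_v)^3$ applied to a relatively compact sequence in $L^p$ for $p>1$ close to one.

We multiply \eqref{2.approx} by $\dot\beta_\mu(f^N)$ and apply \eqref{1.AV} to the grazing part with $\eps=1$. The force term, the loss term, and the first two terms of \eqref{1.AV} are bounded in the above space, by \eqref{1.A} and Lemma \ref{lem.graz}. The remaining two terms are nonnegative. Testing the equation with a cutoff function, we see that they are bounded in $L^1_{\rm loc}$. This proves the claim for $\Phi=\beta_\mu$. By partial fractions and the Stone--Weierstra\ss\ theorem, the functions $1$ and $\beta_\mu$, $\mu>0$, span a dense subspace of $C^0([0,\infty])$. The case $\Phi(\lambda)=\lambda$ follows by truncation and equi-integrability.
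\end{proof}

\subsection{Limit $N\to\infty$}

Condition (i) follows from weak lower semicontinuity and (ii) from the weak $L^1$ convergence of the currents. By \eqref{1.AV}, the function $f^N$ satisfies \eqref{1.ren} with its own force and kernel and with the factor $\vartheta^N$ in front of $\Co_\eps$. The force term is a product of the weakly convergent fields with strongly convergent averages, so it converges.

The terms containing $L_\eps$, $R_\eps$, or $R_\eps^*$ are integrals of
$$
  \vartheta^N\Phi(f^N)\int\Lambda^Nf^N_*dv_*,\quad\Phi\in C^0([0,\infty]),
$$
where $\Lambda^N\to\Lambda$ a.e., $|\Lambda^N|\le CA(v-v_*)$, and $\Lambda^N$ vanishes for $(t,x,v)$ outside a fixed compact set. Thus, $\int|\Lambda^N|dv\le Cw_*^\kappa$. Since $\kappa<1$, the contribution of large $v_*$ is uniformly small. By equi-integrability, we may replace $\Lambda^N$ by $\Lambda$, and $\Lambda$ by a finite sum of products of smooth functions, with uniformly small errors. Lemma \ref{lem.avg} then shows that the inner integral converges strongly in $L^1$, and we can pass to the limit.

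For the gain term, a lower bound is sufficient. Fix $N_0$, let $k$ be the nongrazing part of $K^{N_0}$, and set $\phi^N=\min\{f^N,N_0\}$ and $\psi^N=\varphi\dot\beta_\mu(f^N)$. For $N\ge N_0$ and fixed $(t,x)$, the gain term is at least
\begin{equation}\label{2.tri}
  \vartheta^N\iint\phi^N\phi^N_*P^Ndv_*dv,\quad P^N=\int_{S^2}k\psi^N(v')d\sigma.
\end{equation}
By Lemma \ref{lem.avg}, along a subsequence, $\phi^N$ and $\psi^N$ converge weakly* in $L^\infty(dv)$ to $\la\min\{\lambda,N_0\}\ra$ and $\varphi\la\dot\beta_\mu\ra$ for a.e.\ $(t,x)$. We claim that the compactly supported functions $P^N$ converge strongly in $L^2(dv_*dv)$; compare \cite{Lio94a,BoDe98}. With $V=v-\alpha z$, we have $v'=V+\alpha|z|\sigma$. The Fourier transform of $P^N$ with respect to $V$ is $\widehat{\psi^N}(\xi)\omega(z,\xi)$, where $\omega=\int_{S^2}ke^{{\rm i}\alpha|z|\sigma\cdot\xi}d\sigma$. The function $\int|\omega|^2dz$ is bounded and tends to zero as $|\xi|\to\infty$, while $\widehat{\psi^N}$ converges pointwise and is bounded in $L^2\cap L^\infty$. Plancherel's theorem proves the claim.

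Hence, \eqref{2.tri} converges for a.e.\ $(t,x)$. Fatou's lemma and monotone convergence as $N_0\to\infty$ give \eqref{1.ren}, and Theorem \ref{thm.ex} is proved.

\section{Proof of Theorem \ref{thm.wsu}}\label{sec.wsu}

Recalling \eqref{1.M}, we introduce
$$
  q=\frac M{\lambda+u}\in(0,2],\quad r=1-q=\frac{\lambda-\bar f}{\lambda+u}\in[-1,1).
$$
Since $u\ge M/2$ and $\Gamma=(\lambda-\bar f)r$, we have
\begin{equation}\label{3.elem}
  \lambda=\bar f+Mr+\Gamma,\quad Mr^2=q\Gamma\le2\Gamma,\quad \Gamma\le|\lambda-\bar f|,\quad |q^2-1|\le3|r|,\quad \lambda q^2\le\frac M2.
\end{equation}
We abbreviate
$$
  p=M\la r\ra,\quad g=\la\Gamma\ra,\quad\rho=\la r^2\ra^{1/2},\quad h=\int wgdv,\quad h_\kappa=\int w^{1+\kappa}M\rho^2dv.
$$
Then $f=\bar f+p+g$, $|p|\le M\rho$, $\rho\le1$, and $\int wM\rho^2dv\le2h$. Assumption \eqref{1.strong} implies that $|\na_v\bar f|\le M$ and, if $s>0$, that $\|\bar f\|_v\le CM$. It follows from $M'M_*'=MM_*$, \eqref{1.A}, and \eqref{2.g1} that $|Q(\bar f,\bar f)|\le Cw^\kappa M$, and from \eqref{1.sym} that $\int wQ(\bar f,\bar f)dv=0$. The proof consists of six steps.

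\medskip
{\em Step 1: Choice of the renormalization.} We wish to use in \eqref{1.ren} the function
\begin{equation}\label{3.Psi}
  \Psi=w(\lambda-\Gamma)=w(\bar f+Mr)=\frac wu\big(M^2\beta_u(\lambda)-\bar f^2\big).
\end{equation}
It satisfies $\pa_\lambda\Psi=wq^2$ and $|\Psi|\le w\min\{2M,\lambda+\bar f\}$.

\begin{lemma}\label{lem.adm}
Inequality \eqref{1.ren} holds for $\xi\Psi$ whenever $0\le\xi\in C_c^\infty([0,T)\times\Omega)$.
\end{lemma}

\begin{proof}
In all the limits below, the gain term is treated by Fatou's lemma. The left-hand side of \eqref{1.ren} is linear in $\Psi$. It vanishes for test functions that do not depend on $\lambda$, because of $\operatorname{div}_vF=0$ and \eqref{1.sym}. Let $\varphi\ge0$ be a test function, let $\mu=\mu(t,x,v)$ be smooth and positive on its support, and let $\eta_\delta$ be a mollifier on $\R$. Then
$$
  \int_0^\infty\varphi\,\eta_\delta(y-\mu)\beta_y(\lambda)dy=\varphi\int_\R\eta_\delta(y)\beta_{\mu+y}(\lambda)dy
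$$
is a superposition of functions admitted in (iii). It converges to $\varphi\beta_\mu$ uniformly in $\lambda$, and the same holds after applying $\pa_\lambda$, $\lambda\pa_\lambda$, or derivatives in $(t,x,v)$. Hence, \eqref{1.ren} holds for $\varphi\beta_\mu$. In view of the last expression in \eqref{3.Psi}, it holds for $\varphi\Psi$ if $\bar f$ is replaced by a smooth function that is smaller than $M$ on the support of $\varphi$.

We choose the mollification $\bar f_\delta$ of $\bar f$ with width $\delta$ in $(t,x)$, forward in time, and with width $\delta^2$ in $v$. For small $\delta$, we have $\bar f_\delta\le3M/4$ on any given compact set. The function $(\pa_t+v\cdot\na_x)\bar f=Q(\bar f,\bar f)-\bar F\cdot\na_v\bar f$ is bounded by $Cw^\kappa M$, and the commutator of $\pa_t+v\cdot\na_x$ with the mollification is $O(\delta)$. Therefore, along a subsequence, $\bar f_\delta$, $\na_v\bar f_\delta$, $(\pa_t+v\cdot\na_x)\bar f_\delta$, and $\bar f_\delta(0)$ converge boundedly and a.e. This is sufficient for all terms except that with $R_\eps^*$. There, we write $R_\eps^*=(R_\eps^*-R_{\eps'}^*)+R_{\eps'}^*$. The first part has an integrable kernel and converges. The second part is uniformly small for small $\eps'$, by \eqref{2.g1} and the uniform bound for $\na_v^2\bar f_\delta$. Thus, \eqref{1.ren} holds for $\varphi\Psi$.

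Finally, $\lambda\pa_\lambda\Psi$, $(\pa_t+v\cdot\na_x)\Psi$, and $\na_v^l\Psi$, with $l$ as in \eqref{1.strong}, are bounded by $CM^{1/2}$ uniformly in $\lambda$. By \eqref{1.A}, \eqref{2.g1}, and dominated convergence, we can remove the cutoff in $v$.
\end{proof}

{\em Step 2: Decomposition.} Lemma \ref{lem.adm} shows that for $0\le\xi\in C_c^\infty(\Omega)$ and a.e.\ $t$,
\begin{align}\label{3.loc}
  \int_\Omega\xi\int\big(\Psi(f^0,0,\cdot)-\la\Psi\ra(t)\big)dvdx&\le\int_0^t\int_\Omega\Big(\xi I-\na\xi\cdot\int v\la\Psi\ra dv\Big)dxd\tau,\\
  \mbox{where}\quad I&=-\int\big(\la D\Psi\ra+\Co_\eps[\Psi]\big)dv.\nonumber
\end{align}
The partial derivatives of $Mr=M(\lambda-\bar f)/(M+\lambda-\bar f)$ with respect to $M$ and $\bar f$ are $r^2$ and $-q^2$. Moreover, $Dw=eE\cdot v$. Consequently,
\begin{align*}
  D\Psi&=eE\cdot v(\bar f+Mr)+wr^2DM+w(1-q^2)D\bar f,\\
  DM&=\Big(\frac{a_0}{2T}w-aeE\cdot v\Big)M,\quad D\bar f=Q(\bar f,\bar f)+(F-\bar F)\cdot\na_v\bar f.
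\end{align*}
We set $X=J\cdot\bar E+\bar J\cdot E-\bar J\cdot\bar E$ and, for an integrable kernel $k$,
$$
  I[k]=\int w\big(\la q^2\ra Q_k(\bar f,\bar f)-\la q^2\ra Q_k^+(f,f)+\la\lambda q^2\ra L_kf\big)dv.
$$
Using $J-\bar J=\int ev(p+g)dv$, $\int wQ(\bar f,\bar f)dv=0$, and $K_\eps=K_1+(G_1-G_\eps)$, we find that
\begin{equation}\label{3.I}
  I=-X-\frac{a_0}{2T}\int w^2M\rho^2dv+I_1+I[K_1]+I[G_1-G_\eps]+I_2,
\end{equation}
where
\begin{align*}
  I_1&=\int\big(e\bar E\cdot vg-e(E-\bar E)\cdot vp+aeE\cdot vwM\rho^2+w\la q^2-1\ra(F-\bar F)\cdot\na_v\bar f\big)dv,\\
  I_2&=\int\big(w\la q^2\ra R_\eps(\bar f,\bar f)-\la\lambda\pa_\lambda\Psi-\Psi\ra R_\eps(f,1)-\la R_\eps^*(f,\Psi)\ra\big)dv.
\end{align*}
The last two terms in \eqref{3.I} vanish if $s=0$. We estimate all terms for fixed $(t,x)$ such that $\int wfdv<\infty$.

\medskip
{\em Step 3: Estimation of $I_1$ and $I_2$.} We write $E=\bar E+(E-\bar E)$ in the third term of $I_1$. The two terms with the factor $\bar E$ are bounded by $C(h+h_\kappa)$, since $\kappa\ge1/2$. By \eqref{3.elem} and $\rho^2\le\rho$, the other terms are bounded by
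$$
  C(|E-\bar E|+|B-\bar B|)\int w^{3/2}M\rho dv\le C(|E-\bar E|+|B-\bar B|)h^{1/2}.
$$
Hence,
\begin{equation}\label{3.I1}
  I_1\le C\big(h+h_\kappa+|E-\bar E|^2+|B-\bar B|^2\big).
\end{equation}
If $s>0$, we have $\|\Psi\|_v\le CM^{1/4}$ uniformly in $\lambda$, and \eqref{2.g1} and \eqref{1.A} give
\begin{equation}\label{3.I2}
  |I_2|\le C\eps^{2-2s}\Big(1+\int wfdv\Big).
\end{equation}

{\em Step 4: Estimation of the nongrazing collisions.}

\begin{lemma}\label{lem.cut}
It holds that $I[K_1]\le C(h+h_\kappa)$.
\end{lemma}

\begin{proof}
We omit the index $K_1$. Let $\hat\lambda=\min\{\lambda,M\}$ and $\hat f=\la\hat\lambda\ra$. If $\lambda>M$ then $r>1/3$, and if $\lambda\le M$ then $\lambda+u\le2M$. Together with \eqref{3.elem}, this shows that
\begin{equation}\label{3.hat}
  0\le\lambda-\hat\lambda\le3\Gamma,\quad(\lambda-\hat\lambda)q^2\le\tfrac92Mr^2,\quad|\hat\lambda-\bar f|\le3M|r|.
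\end{equation}
Since $Q^+(f,f)\ge Q^+(\hat f,\hat f)$, we have $I[K_1]\le I_{3}+I_{4}$, where
\begin{align*}
  I_{3}&=\int w\big(\la\lambda q^2\ra L(f-\hat f)+\la(\lambda-\hat\lambda)q^2\ra L\hat f\big)dv,\\
  I_{4}&=\int w\Big\la q^2\big(Q^+(\bar f,\bar f)-Q^+(\hat f,\hat f)+\hat\lambda L\hat f-\bar fL\bar f\big)\Big\ra dv.
\end{align*}
It follows from \eqref{3.elem}, \eqref{3.hat}, and \eqref{1.A} that
$$
  I_{3}\le C\int wM(A*g)dv+C\int wM\rho^2(A*M)dv\le C(h+h_\kappa).
$$
If $q^2$ is replaced by one in $I_{4}$, we obtain $\int w(Q(\bar f,\bar f)-Q(\hat f,\hat f))dv$, which vanishes by \eqref{1.sym}. Thus, we may replace $q^2$ by $q^2-1$. Because of $0\le\bar f,\hat\lambda\le M$ and \eqref{3.hat},
$$
  |\hat f'\hat f_*'-\bar f'\bar f_*'|\le3MM_*(\rho'+\rho_*'),\quad|\hat\lambda\hat f_*-\bar f\bar f_*|\le3MM_*(|r|+\rho_*).
$$
Then $|q^2-1|\le3|r|$ and Young's inequality lead to
$$
  I_{4}\le C\iiint K_1MM_*(w+w_*)\big(\rho^2+\rho_*^2+(\rho')^2+(\rho_*')^2\big)d\sigma dv_*dv.
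$$
The weight $MM_*(w+w_*)$ is invariant under both collisional symmetries, so the four summands have the same integral. By \eqref{1.A}, each of them is bounded by $Ch_\kappa$.
\end{proof}

{\em Step 5: Estimation of the grazing collisions.} The constant in Lemma \ref{lem.cut} depends on the integral of the kernel over the sphere. To obtain a bound that is uniform in $\eps$, we let the collision operator act on the solvent and on $M$ as well.

\begin{lemma}\label{lem.non}
It holds that $I[G_1-G_\eps]\le C(h+h_\kappa)$, with $C$ independent of $\eps$.
\end{lemma}

\begin{proof}
We omit the index $k=G_1-G_\eps$. This kernel is integrable, and $|v'-v|\le1$ on its support. Therefore, the integrals of $wQ^+(f,M)$ and $wMLf$ are finite, which justifies the rearrangements below. For $\lambda,\lambda'\ge0$, let $q=M/(\lambda+u)$ and $q'=M'/(\lambda'+u')$. Then
\begin{align*}
  M'q'-2qM'+q^2(\lambda'+u')&=(\lambda'+u')(q'-q)^2\ge0,\\
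  Mq-2qM+q^2(\lambda+u)&=0.
\end{align*}
We integrate with respect to $\nu_{t,x,v}(d\lambda)\nu_{t,x,v'}(d\lambda')$, multiply the first line by $kf_*'$ and the second by $kf_*$, subtract, and integrate over $(\sigma,v_*)$:
\begin{align*}
  -\la q^2\ra Q^+(f,f)+\la\lambda q^2\ra Lf&\le Q(f,M\la q\ra)-2\la q\ra Q(f,M)+\la q^2\ra Q(f,u)\\
  &=-Q(f,p)+\rho^2Q(f,M)-\la q^2\ra Q(f,\bar f).
\end{align*}
In the last step, we used $M\la q\ra=M-p$ and $u=M-\bar f$. We insert $f=\bar f+p+g$ and observe that $\int w(Q(\bar f+p,p)+Q(p,\bar f))dv=0$ by \eqref{1.sym}. This removes the terms of first order and gives $I[k]\le I_{5}+I_{6}$, where
\begin{align*}
  I_{5}&=\int w\big(\rho^2Q(\bar f+p,M)+\la1-q^2\ra Q(p,\bar f)\big)dv,\\
  I_{6}&=\int\big(-pQ^*(g,w)+w\rho^2Q(g,M)-w\la q^2\ra Q(g,\bar f)\big)dv.
\end{align*}
Since $|\bar f+p|\le2M$, estimates \eqref{2.g2} and \eqref{1.A} yield $|Q(\bar f+p,M)|\le Cw^\kappa M$. By \eqref{2.g1}, $|Q(p,\bar f)|\le CM\,A*(M\rho)$. Hence,
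$$
  I_{5}\le Ch_\kappa+C\iint wMM_*A(v-v_*)(\rho^2+\rho_*^2)dv_*dv\le Ch_\kappa.
$$
The term $I_{6}$ is linear in $g$. We apply \eqref{2.g1} with $\|w\|_v\le Cw$ and $\|M\|_v+\|\bar f\|_v\le CM^{1/2}$ and then \eqref{1.A}:
$$
  I_{6}\le C\int wM^{1/2}(A*g)dv\le C\int w^\kappa gdv\le Ch.
$$
Adding these bounds proves the lemma.
\end{proof}

{\em Step 6: Conclusion.} As $\kappa<1$, there is $C'>0$ with $Cw^{1+\kappa}-a_0w^2/(2T)\le C'w$. Thus, the second term in \eqref{3.I} absorbs $Ch_\kappa$ up to a multiple of $h$. We deduce from \eqref{3.I1} and Lemmas \ref{lem.cut} and \ref{lem.non} that
$$
  I\le-X+C\big(h+|E-\bar E|^2+|B-\bar B|^2\big)+I_2.
$$
We insert this bound into \eqref{3.loc} and let $\eps\to0$, which removes $I_2$ by \eqref{3.I2}. The remaining terms are integrable over $(0,T)\times\Omega$, since $J$ is integrable, $\bar E$ is bounded, and $\bar J$ is both. If $\Omega=\T^3$, we take $\xi=1$. If $\Omega=\R^3$, we take $\xi=\chi(|x|/N)$, smoothed, and split the velocity integral at $|v|=\sqrt N$. The two bounds for $|\Psi|$ show that
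$$
  \int_\Omega|\na\xi|\int|v|\la|\Psi|\ra dvdx\le CN^{-1/2}\|f+\bar f\|_{L^1_w}+CN^2e^{-cN}\to0\quad\mbox{as }N\to\infty.
$$
In both cases,
\begin{equation}\label{3.glob}
  \int_\Omega\int\big(\Psi(f^0,0,\cdot)-\la\Psi\ra(t)\big)dvdx\le-\int_0^t\int_\Omega Xdxd\tau+C\int_0^tHd\tau.
\end{equation}

It remains to treat the fields. Let
$$
  Y=\int_\Omega\Big(\frac12|\bar E|^2+\frac12|\bar B|^2-E\cdot\bar E-B\cdot\bar B\Big)dx.
$$
We mollify both Maxwell systems in $x$, differentiate the corresponding functional in time, and observe that the curl terms cancel. The mollified $J$ converges in $L^1$, the mollified $\bar E$ converges boundedly and a.e., and all other factors converge in $L^2$. Therefore, for a.e.\ $t$,
\begin{equation}\label{3.Y}
  Y(t)-Y(0)=\int_0^t\int_\Omega Xdxd\tau.
\end{equation}
By \eqref{3.Psi}, we have $H=\En-\int_\Omega\int\la\Psi\ra dvdx+Y$. The sum of the energy inequality, \eqref{3.glob}, and \eqref{3.Y} is
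$$
  H(t)\le H(0)+C\int_0^tHd\tau,
$$
and Gronwall's lemma yields \eqref{1.stab}. If the data coincide, then $H=0$ a.e. Since $\Gamma>0$ for $\lambda\neq\bar f$, this means that $\nu=\delta_{\bar f}$, and the fields agree. Theorem \ref{thm.wsu} is proved.

\section{Remarks on stability and uniqueness}\label{sec.rem}

\begin{remark}[Stability in norm]\rm
By \eqref{3.elem} and the Cauchy--Schwarz inequality, every set $U\subset\Omega$ of finite measure satisfies
\begin{align*}
  \int_U\int w\la|\lambda-\bar f|\ra dvdx&\le H(t)+C\big(|U|H(t)\big)^{1/2},\\
  H(0)&\le\|f^0-\bar f(0)\|_{L^1_w}+\tfrac12\|(E^0-\bar E(0),B^0-\bar B(0))\|_{L^2}^2.
\end{align*}
Thus, \eqref{1.stab} gives H\"older stability of strong solutions under all perturbations of the data that have small mass and energy. The perturbed data need not have finite entropy.
\qed\end{remark}

\begin{remark}[Solutions near Maxwellians]\rm
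For two species of hard spheres on $\T^3$ with normalized constants, Guo \cite{Guo03} proved the following. For any $N\ge4$, admissible data whose perturbation is small in his Sobolev norm of order $N$ give rise to a global nonnegative solution of the form $\bar f=c\,e^{-|v|^2/2}+e^{-|v|^2/4}\phi$, with $\phi$ bounded in $H^N(\T^3\times\R^3)$ and the fields bounded in $H^N(\T^3)$. If $N\ge5$, the Sobolev embedding theorem implies \eqref{1.strong} and the boundedness of the fields. By Theorem \ref{thm.wsu}, this solution is the only measure-valued solution with these data, for all times.
\qed\end{remark}

\begin{remark}[Convergence of approximations]\rm
Suppose that a strong solution exists for the data of Theorem \ref{thm.ex}. Then every Young measure generated by the sequence $(f^N)$ of Section \ref{sec.ex} equals $\delta_{\bar f}$. As this sequence is weakly compact in $L^1$, it converges to $\bar f$ strongly in $L^1((0,T)\times\Omega\times\R^3)$, without passing to a subsequence. Hence, no oscillations develop during the life span of the strong solution.
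\qed\end{remark}

\begin{remark}[Scope of the result]\rm
Uniqueness cannot be expected for all data of finite energy. The recent preprint \cite{OAI26} constructs two renormalized solutions to the periodic hard-sphere Boltzmann equation (the case $e_i=0$) that have the same data and satisfy the energy inequality. Theorem \ref{thm.wsu} does not cover the Landau operator or strong solutions with only polynomial decay. Nor does it cover perturbations of a Maxwellian in $\R^3$, as in \cite{ArSa19}, since they have infinite mass and the energy inequality is replaced by a relative entropy inequality.
\qed\end{remark}

\begin{thebibliography}{99}

\bibitem{ADVW00} R.~Alexandre, L.~Desvillettes, C.~Villani, and B.~Wennberg. Entropy dissipation and long-range interactions. {\em Arch. Ration. Mech. Anal.} 152 (2000), 327--355.

\bibitem{AlVi02} R.~Alexandre and C.~Villani. On the Boltzmann equation for long-range interactions. {\em Commun. Pure Appl. Math.} 55 (2002), 30--70.

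\bibitem{ArSa13} D.~Ars\'enio and L.~Saint-Raymond. Solutions of the Vlasov--Maxwell--Boltzmann system with long-range interactions. {\em C. R. Math. Acad. Sci. Paris} 351 (2013), 357--360.

\bibitem{ArSa19} D.~Ars\'enio and L.~Saint-Raymond. {\em From the Vlasov--Maxwell--Boltzmann System to Incompressible Viscous Electro-magneto-hydrodynamics}, Vol.~1. EMS, Z\"urich, 2019. arXiv:1604.01547.

\bibitem{BoDe98} F.~Bouchut and L.~Desvillettes. A proof of the smoothing properties of the positive part of Boltzmann's kernel. {\em Rev. Mat. Iberoam.} 14 (1998), 47--61.

\bibitem{BDS11} Y.~Brenier, C.~De Lellis, and L.~Sz\'ekelyhidi Jr. Weak-strong uniqueness for measure-valued solutions. {\em Commun. Math. Phys.} 305 (2011), 351--361.

\bibitem{DiLi89a} R.~DiPerna and P.-L.~Lions. On the Cauchy problem for Boltzmann equations: global existence and weak stability. {\em Ann. Math.} 130 (1989), 321--366.

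\bibitem{DiLi89b} R.~DiPerna and P.-L.~Lions. Global weak solutions of Vlasov--Maxwell systems. {\em Commun. Pure Appl. Math.} 42 (1989), 729--757.

\bibitem{DLYZ17} R.~Duan, Y.~Lei, T.~Yang, and H.~Zhao. The Vlasov--Maxwell--Boltzmann system near Maxwellians in the whole space with very soft potentials. {\em Commun. Math. Phys.} 351 (2017), 95--153.

\bibitem{Fis17} J.~Fischer. Weak--strong uniqueness of solutions to entropy-dissipating reaction--diffusion equations. {\em Nonlin. Anal.} 159 (2017), 181--207.

\bibitem{Guo03} Y.~Guo. The Vlasov--Maxwell--Boltzmann system near Maxwellians. {\em Invent. Math.} 153 (2003), 593--630.

\bibitem{JuMa24} A.~J\"ungel and A.~Massimini. Analysis of a Poisson--Nernst--Planck--Fermi system for charge transport in ion channels. {\em J. Differ. Eqs.} 395 (2024), 38--68.

\bibitem{Lio94a} P.-L.~Lions. Compactness in Boltzmann's equation via Fourier integral operators and applications I, II. {\em J. Math. Kyoto Univ.} 34 (1994), 391--427, 429--461.

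\bibitem{Lio94b} P.-L.~Lions. Compactness in Boltzmann's equation via Fourier integral operators and applications III. {\em J. Math. Kyoto Univ.} 34 (1994), 539--584.

\bibitem{MMP05} P.~Michel, S.~Mischler, and B.~Perthame. General relative entropy inequality: an illustration on growth models. {\em J. Math. Pures Appl.} 84 (2005), 1235--1260.

\bibitem{MiWe99} S.~Mischler and B.~Wennberg. On the spatially homogeneous Boltzmann equation. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin.} 16 (1999), 467--501.

\bibitem{OAI26} OpenAI. Nonuniqueness for the periodic hard-sphere Boltzmann equation. Preprint, 2026. github.com/openai/math.

\bibitem{PeSo98} B.~Perthame and P.~Souganidis. A limiting case for velocity averaging. {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 31 (1998), 591--598.

\bibitem{Str06} R.~Strain. The Vlasov--Maxwell--Boltzmann system in the whole space. {\em Commun. Math. Phys.} 268 (2006), 543--567.

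\bibitem{Tab25} C.~Tabary. Weak-strong uniqueness for the Landau equation by a relative entropy method. Preprint, 2025. arXiv:2505.21120.

\bibitem{Uka84} S.~Ukai. Local solutions in Gevrey classes to the nonlinear Boltzmann equation without cutoff. {\em Japan J. Appl. Math.} 1 (1984), 141--156.

\bibitem{Wan26} W.~Wang. Weak-strong uniqueness for the Landau equation. Preprint, 2026. arXiv:2611.27178.

\end{thebibliography}

\end{document}
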